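\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\given}{\,|\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{condition}{Condition}
\numberwithin{equation}{section}

\title{Concentration of Laplacian priors on a large graph\\ by a Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the prior concentration theorems of Kirichenko and Van Zanten
for randomly scaled Gaussian priors built from a graph Laplacian. The power prior and the
exponential prior are treated together. The prior mass, remaining mass and entropy bounds
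all follow from the Laplace transform of a Gaussian quadratic form, and the graph enters
through an elementary estimate of one determinant. No small deviation asymptotics,
isoperimetric inequality or entropy estimates for ellipsoids are used. We also show that a
constant left implicit in the original entropy bound is necessary, and we derive the
contraction rates for regression and classification.
\end{abstract}

\section{Introduction}

\subsection{Prior concentration on a large graph}

Suppose that a function on the $n$ vertices of a graph has to be recovered from noisy values
or from binary labels. A Bayesian can express that the function varies slowly along the edges
by using a Gaussian prior whose covariance is a decreasing function of the graph Laplacian.
\citet{KvZ} studied two such priors, given by a power and by an exponential of the Laplacian,
each with a random scale. For graphs with the spectral growth of an $r$-dimensional grid and
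functions of smoothness $\beta$ they obtained the posterior contraction rate
$n^{-\beta/(2\beta+r)}$, with a logarithmic loss for the second prior. Neither prior depends on
$\beta$, and the rate is minimax (\citealp{minimax}).

Their main results, Theorems 3.2 and 3.3 of \citet{KvZ}, concern the priors alone. They state
that small balls around a smooth function receive enough mass, and that all but an
exponentially small part of the mass lies in a set of small metric entropy. The purpose of
this paper is to prove these theorems by elementary means.

\subsection{The approach through the concentration function}

The original proof follows the theory of \citet{vdVvZ,RKHS,vdVvZ09}. The mass of a shifted
ball is reduced to a centred small ball probability and an approximation problem in the
reproducing kernel Hilbert space (RKHS). The set of small entropy is a thickened RKHS ball, and
its complement is controlled by the Borell--Sudakov inequality. This takes three lemmas for each
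prior. For the power prior they rest on the small deviation estimates of \citet{dunker} and on
entropy bounds for ellipsoids. For the exponential prior they rest on an exact small ball
formula (\citealp{lishao}, Theorem 6.1) and on the asymptotics of the polylogarithm.

We are not aware of another proof; the survey of \citet{survey} describes the same one. Later
work on graph priors, such as \citet{sanz} and \citet{rosa}, deals with truncated expansions on
graphs sampled from a manifold and does not cover these theorems.

\subsection{The approach through a Gaussian integral}

We replace the indicator of a ball around $g$ by the function $e^{-t|f-g|^2/2}$, whose Gaussian
expectation is explicit. This gives a lower bound for the mass of every ball, in terms of a
determinant and a quadratic form in the centre $g$. Taking for $g$ the true function yields the
prior mass bound. For the set of small entropy we take a sublevel set of the same quadratic
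form. Its complement has small mass by Markov's inequality. Its entropy is small because every
ball centred in it is heavy, so that few of them can be disjoint. What remains is to bound the
determinant and the quadratic form, which takes a few lines for each prior.

The ingredients are known. The integral is the marginal likelihood of Gaussian process
regression. \citet{seeger} used its logarithm to obtain regret bounds and information
consistency, and the log-determinant is the information gain of \citet{srinivas}. Laplace
transforms are a classical tool for small balls in Hilbert space (see \citealp{lishao}), and
bounding entropy by counting disjoint balls of large Gaussian measure is the idea of
\citet{kuelbs}. The same log-determinant appears in the analysis of coding over ellipsoids by
\citet[Section 7]{mourtada}. Cutting off the random scale at a deterministic level is done as in
\citet{vdVvZ09} and \citet{KvZ}. Our contribution is to combine these so that one computation
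gives all three bounds for both priors. None of the results just cited is needed in the proof.

\subsection{Organisation}

Section \ref{sec:geometry} recalls the assumption on the graph. The theorems are stated in
Section \ref{sec:results} and proved in Section \ref{sec:proofs}; the whole of the new proof is
the part of that section preceding Section \ref{sec:lower}. In Section \ref{sec:stat} we deduce
the statistical results, and Section \ref{sec:conc} records two extensions.

\section{Asymptotic geometry assumption on graphs}
\label{sec:geometry}

\subsection{Graphs, Laplacians and functions on graphs}

We consider a sequence of connected, simple, undirected graphs on $\{1,\dots,n\}$ and suppress
the index $n$ where possible. Functions on the graph are vectors in $\RR^n$. We write $|g|$ for
the Euclidean norm and $\|g\|_n=|g|/\sqrt n$. The Laplacian $L$, the degree matrix minus the
adjacency matrix, has eigenvalues $0=\lambda_0\le\dots\le\lambda_{n-1}$. Let
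$\psi_0,\dots,\psi_{n-1}$ be corresponding orthogonal eigenvectors with $\|\psi_i\|_n=1$. We
expand functions as $g=\sum g_i\psi_i$, so that $|g|^2=n\sum g_i^2$.

\subsection{Asymptotic geometry assumption}

The following condition is that of \citet{KvZ}, who verify it for grids, tori and various other
graphs.

\begin{condition}
The {\em geometry condition holds with parameter $r\ge1$} if, for some integer $i_0\ge1$ and
constants $\kappa\in(0,1]$ and $C_1,C_2>0$, the rescaled eigenvalues $\nu_i=n^{2/r}\lambda_i$
satisfy
\[
C_1i^{2/r}\le\nu_i\le C_2i^{2/r}
\]
whenever $n$ is large and $i_0\le i\le\kappa n$.
\end{condition}

For $i>\kappa n$ and large $n$ we have $\nu_i\ge\nu_{\lfloor\kappa n\rfloor}\ge C_1(\kappa i/2)^{2/r}$.
Hence, with $C_0=2/(\kappa C_1^{r/2})$,
\begin{equation}\label{eq:growth}
\nu_i\ge (i/C_0)^{2/r},\qquad i_0\le i\le n-1 .
\end{equation}
Apart from Proposition \ref{prop:lower}, this inequality is all that we use of the condition.

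\section{General results on prior concentration}
\label{sec:results}

Smoothness is measured by the Sobolev-type balls
\[
H^\beta(C)=\Big\{g:\ \frac1n\,g^T\big(I+(n^{2/r}L)^\beta\big)g\le C^2\Big\}
=\Big\{g:\ \sum_i(1+\nu_i^\beta)g_i^2\le C^2\Big\}.
\]
Both priors have the hierarchical form
\begin{equation}\label{eq:prior}
c\sim\mathrm{Exp}(1),\qquad f\given c\sim N(0,\Sigma_c).
\end{equation}
As usual, $N(\eps,B,\|\cdot\|_n)$ is the least number of balls of radius $\eps$ that cover $B$.

\begin{thm}[Power of the Laplacian]\label{thm:power}
Let the geometry condition hold with parameter $r\ge1$. Let $\alpha,C,M>0$,
$0<\beta\le\alpha+r/2$ and $f_0\in H^\beta(C)$. Let $f$ be given by \eqref{eq:prior} with
\[
\Sigma_c=\big((n/c)^{2/r}(L+n^{-2}I)\big)^{-(\alpha+r/2)},
\]
and put $\eps_n=\tilde\eps_n=Mn^{-\beta/(2\beta+r)}$. Then there is a constant $K_1>0$, and for
every $K_2>1$ there are a constant $K_3>0$ and ellipsoids $B_n\subset\RR^n$, such that for all
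large $n$,
\begin{align}
P(\|f-f_0\|_n<\eps_n)&\ge e^{-K_1n\eps_n^2},\label{eq:mass}\\
P(f\notin B_n)&\le e^{-K_2n\eps_n^2},\label{eq:remaining}\\
\log N(\eps_n,B_n,\|\cdot\|_n)&\le K_3\,n\tilde\eps_n^2.\label{eq:entropy}
\end{align}
\end{thm}

\begin{thm}[Exponential of the Laplacian]\label{thm:exp}
Let the geometry condition hold with parameter $r\ge1$. Let $\beta,C,M>0$ and
$f_0\in H^\beta(C)$. Let $f$ be given by \eqref{eq:prior} with
\[
\Sigma_c=ne^{-(n/c)^{2/r}L}.
\]
Then the conclusion of Theorem \ref{thm:power} holds with
\[
\eps_n=M\big(n/\log^{1+r/2}n\big)^{-\beta/(2\beta+r)},\qquad
\tilde\eps_n=\eps_n\log^{1/2+r/4}n .
\]
\end{thm}

The constant $K_3$ calls for a comment. \citet{KvZ} display the entropy bound as
\begin{equation}\label{eq:printed}
\log N(\tilde\eps_n,B_n,\|\cdot\|_n)\le n\tilde\eps_n^2 ,
\end{equation}
while their proofs establish it up to a constant factor that depends on $K_2$. Our bound
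\eqref{eq:entropy} gives \eqref{eq:printed} once $\tilde\eps_n$ is multiplied by
$\max(1,\sqrt{K_3})$, and this is what the applications require. Nothing is lost by making the
constant explicit: without it the assertion is false for large $K_2$, whatever $M$ and $B_n$ are.

\begin{prop}\label{prop:lower}
In the setting of either theorem there is an $\eta>0$, not depending on $M$ or $K_2$, such that
any Borel sets $B_n$ with property \eqref{eq:remaining} satisfy, for all large $n$,
\[
\log N(\tilde\eps_n,B_n,\|\cdot\|_n)\ge(\eta K_2-1)\,n\tilde\eps_n^2 .
\]
\end{prop}

\section{Proofs of Theorems \ref{thm:power} and \ref{thm:exp}}
\label{sec:proofs}

The matrix $\Sigma_c$ has eigenvectors $\psi_i$. Its eigenvalues $s_i(c)$, and two further
quantities $\ell_n$ and $\gamma$ that let us treat the priors together, are as follows, with
$p=\alpha+r/2$:
\[
\begin{array}{llll}
\text{power prior:}& s_i(c)=\Big(\dfrac{c^{2/r}}{\nu_i+n^{2/r-2}}\Big)^{p},\quad
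 &\ell_n=1,&\gamma=r/(2p);\\[3ex]
\text{exponential prior:}\quad& s_i(c)=ne^{-\nu_i/c^{2/r}},&\ell_n=\log^{1+r/2}n,\quad&\gamma=0 .
\end{array}
\]
In both cases $\gamma<1$. Writing $m=n\eps_n^2$, we have $n\tilde\eps_n^2=\ell_nm$ and
\begin{equation}\label{eq:balance}
m/\ell_n=M^2(n/\ell_n)^{r/(2\beta+r)},\qquad n(m/\ell_n)^{-2\beta/r}=M^{-2-4\beta/r}m .
\end{equation}
In particular $m/\ell_n$ grows faster than $\log n$. Throughout, $n$ is taken sufficiently large.

For $t\ge1$ define
\begin{align*}
D_t(c)&=\log\det(I+t\Sigma_c)=\sum_i\log(1+ts_i(c)),\\
Q_{t,c}(g)&=g^T(I+t\Sigma_c)^{-1}g=n\sum_i\frac{g_i^2}{1+ts_i(c)} .
\end{align*}
Since each $s_i(c)$ is nondecreasing in $c$, so is $D_t(c)$, while $Q_{t,c}(g)$ is nonincreasing
in both $c$ and $t$. We have the identities
\begin{align}
E\big(e^{-t|f-g|^2/2}\given c\big)&=e^{-(D_t(c)+tQ_{t,c}(g))/2},\qquad g\in\RR^n,\label{eq:gauss}\\
E\big(e^{tQ_{t,c}(f)/2}\given c\big)&=e^{D_t(c)/2}.\label{eq:mgf}
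\end{align}
Indeed, fix $c$ and let $Z$ be standard normal in $\RR^n$ and independent of $f$. Both sides of
\eqref{eq:gauss} equal $(2\pi)^{n/2}$ times the density of $\sqrt tf+Z\sim N(0,I+t\Sigma_c)$ at
the point $\sqrt tg$. For \eqref{eq:mgf}, note that $tQ_{t,c}(f)$ is distributed as
$\sum u_iZ_i^2$ with $u_i=ts_i(c)/(1+ts_i(c))$, and that
$Ee^{u_iZ_i^2/2}=(1-u_i)^{-1/2}=(1+ts_i(c))^{1/2}$.

To pass from \eqref{eq:gauss} to balls we use that
$e^{-t|f-g|^2/2}\le1_{\{|f-g|<\rho\}}+e^{-t\rho^2/2}$. As $e-1\ge1$, this shows that for any law
of $f$ and any $\rho>0$,
\begin{equation}\label{eq:ball}
Ee^{-t|f-g|^2/2}\ge e^{1-t\rho^2/2}\quad\Longrightarrow\quad P(|f-g|<\rho)\ge e^{-t\rho^2/2}.
\end{equation}

\subsection{Proof of \eqref{eq:mass}}
\label{sec:mass}

Put $a=Am/\ell_n$. By Lemma \ref{lem:bias} below and \eqref{eq:balance}, we can fix the constant
$A$ so large that $Q_{1,a}(f_0)\le m/2$. Let $t\ge1$ be a constant. For $c\in[a,a+1]$ we then have
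$Q_{t,c}(f_0)\le m/2$, and Lemma \ref{lem:det} below gives $D_t(c)\le2KAt^\gamma m$. This range of
$c$ has probability at least $e^{-a-1}$, so by \eqref{eq:gauss},
\[
-\log Ee^{-t|f-f_0|^2/2}\le a+1+KAt^\gamma m+tm/4 .
\]
Since $a\le Am$ and $\gamma<1$, the right side is at most $tm/2-1$ if $t$ is a large enough
constant. Now \eqref{eq:ball} with $\rho^2=m$ is \eqref{eq:mass} with $K_1=t/2$. \qed

\begin{lem}\label{lem:bias}
There is a constant $K'$ such that $Q_{1,c}(f_0)\le K'(1+nc^{-2\beta/r})$ for all $c>0$.
\end{lem}

\begin{proof}
For the power prior, since $\beta\le p$ and $n^{2/r-2}\le1$,
\[
\frac1{1+s_i(c)}\le s_i(c)^{-\beta/p}\le c^{-2\beta/r}(1+\nu_i)^\beta
\le2^\beta c^{-2\beta/r}(1+\nu_i^\beta).
\]
For the exponential prior, distinguishing $\nu_i\le c^{2/r}$ from $\nu_i>c^{2/r}$ gives
\[
\frac1{1+s_i(c)}\le\frac en+c^{-2\beta/r}\nu_i^\beta .
\]
Multiply by $n(f_0)_i^2$, sum over $i$, and use that $f_0\in H^\beta(C)$.
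\end{proof}

\begin{lem}\label{lem:det}
There is a constant $K$ such that $D_t(c)\le Kc\,\ell_nt^\gamma$ for all large $n$, all
$c\ge\log n$ and all $1\le t\le n$.
\end{lem}

\begin{proof}
For the power prior, each of the $i_0$ terms with $i<i_0$ is at most
$\log(1+n^{1+2p}c^{2p/r})$, which is bounded by a multiple of $c$. For $i\ge i_0$ we have
$ts_i(c)\le(C_0ct^\gamma/i)^{1/\gamma}$ by \eqref{eq:growth}. These terms therefore add up to at
most
\[
\int_0^\infty\log\big(1+(C_0ct^\gamma/x)^{1/\gamma}\big)\,dx
=C_0ct^\gamma\int_0^\infty\log(1+x^{-1/\gamma})\,dx ,
\]
and the last integral is finite because $0<\gamma<1$.

For the exponential prior put $J=C_0c(3\log n)^{r/2}$. If $i\ge\max(i_0,J)$, then
$ts_i(c)\le n^2e^{-3\log n}=1/n$ by \eqref{eq:growth}, so these terms add up to at most $1$. There
are at most $i_0+J$ other terms, and each is at most $\log(1+n^2)$.
\end{proof}

\subsection{Proof of \eqref{eq:remaining} and \eqref{eq:entropy}}

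Put $b=2K_2m$, and this time let $t=T\ell_n$ for a constant $T\ge1$. For both priors
$t^\gamma=T^\gamma$, so Lemma \ref{lem:det} gives $D_t(b)\le2KK_2T^\gamma\ell_nm$. As $\gamma<1$,
we can fix $T$ so large that
\begin{equation}\label{eq:choice}
D_t(b)+b+1\le tm/8 .
\end{equation}
Define the ellipsoid
\[
B_n=\{g:\ tQ_{t,b}(g)\le D_t(b)+2b\}.
\]

For $c\le b$ we have $Q_{t,b}\le Q_{t,c}$ and $D_t(c)\le D_t(b)$. Markov's inequality and
\eqref{eq:mgf} then give
\[
P(f\notin B_n\given c)\le e^{-D_t(b)/2-b}\,E\big(e^{tQ_{t,c}(f)/2}\given c\big)\le e^{-b}.
\]
Since also $P(c>b)=e^{-b}$, we get $P(f\notin B_n)\le2e^{-b}\le e^{-K_2m}$, which is
\eqref{eq:remaining}.

Next let $g\in B_n$. By \eqref{eq:gauss} and \eqref{eq:choice},
\[
E\big(e^{-t|f-g|^2/2}\given c=b\big)\ge e^{-D_t(b)-b}\ge e^{1-tm/8}.
\]
By \eqref{eq:ball} with $\rho^2=m/4$, the open $\|\cdot\|_n$-ball of radius $\eps_n/2$ around $g$
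thus has $N(0,\Sigma_b)$-measure at least $e^{-tm/8}$. Points of $B_n$ at mutual distances at least
$\eps_n$ give disjoint balls of this kind, so there can be at most $e^{tm/8}$ such points. A maximal
family of them is an $\eps_n$-net for $B_n$. This proves \eqref{eq:entropy} with $K_3=T/8$, and
completes the proof of both theorems. \qed

\subsection{Proof of Proposition \ref{prop:lower}}
\label{sec:lower}

Put $b=K_2m/2$. By \eqref{eq:remaining}, $P(f\notin B_n\given c\ge b)\le e^{-b}\le1/2$. On the other
hand, for $c\ge b$ and every $g\in\RR^n$, Markov's inequality and \eqref{eq:gauss} with $t=1$ give
\[
P(\|f-g\|_n\le\tilde\eps_n\given c)\le e^{(\ell_nm-D_1(b))/2}.
\]
Consequently
\[
\log N(\tilde\eps_n,B_n,\|\cdot\|_n)\ge(D_1(b)-\ell_nm)/2-\log2,
\]
and it suffices to show that $D_1(b)\ge4\eta b\ell_n$ for an $\eta>0$ depending only on $r$ and
$C_2$. We use the upper bound $\nu_i\le C_2i^{2/r}$. For the power prior it gives
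\[
s_i(b)\ge1\qquad\text{for }\ i_0\le i\le(C_2+1)^{-r/2}b,
\]
and for the exponential prior it gives
\[
s_i(b)\ge\sqrt n\qquad\text{for }\ i_0\le i\le(2C_2)^{-r/2}b\log^{r/2}n .
\]
The upper bound applies to these indices because $b\ell_n=o(n)$. Summing $\log(1+s_i(b))$ over
them finishes the proof. \qed

\section{Function estimation on graphs}
\label{sec:stat}

We now recover Theorems 5.1 and 5.2 of \citet{KvZ}. This step is the standard testing argument of
\citet{GGV} and \citet{GV}, and we claim no novelty for it. We write it out so that the statistical
results are self-contained as well. In this section $\tilde\eps_n$ is as in Theorem \ref{thm:power}
or \ref{thm:exp} with $M=1$. It equals $n^{-\beta/(2\beta+r)}$ for the power prior, and this rate
times a power of $\log n$ for the exponential prior. We write $\Pi$ for the prior,
$\Pi(\cdot\given Y)$ for the posterior and $P_0$ for the true law of the data $Y=(Y_1,\dots,Y_n)$.

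\subsection{Nonparametric regression}

Here the $Y_i$ are independent and $N(f_0(i),\sigma_0^2)$-distributed. Either $\sigma_0$ is known,
or it lies in an interval $[\underline\sigma,\overline\sigma]\subset(0,\infty)$. In the latter case
the noise level $\sigma$ receives a prior with a positive continuous density on that interval,
independently of $f$.

\begin{thm}[Regression]\label{thm:reg}
Under the assumptions of Theorem \ref{thm:power} or \ref{thm:exp}, for every large enough $R$,
\[
\Pi(\|f-f_0\|_n\ge R\tilde\eps_n\given Y)\to0\quad\text{in $P_0$-probability}.
\]
\end{thm}

\subsection{Nonparametric classification}

Here the $Y_i$ are independent Bernoulli variables with success probabilities
$p_0(i)=\Psi(f_0(i))$. The link $\Psi$ is a differentiable, strictly increasing map of $\RR$ onto
$(0,1)$, and $\Psi'/(\Psi(1-\Psi))\le\Lambda$ for some constant $\Lambda$. The prior on the success
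probabilities is the law of $\Psi(f)$, with $\Psi$ applied coordinatewise.

\begin{thm}[Classification]\label{thm:class}
Under the assumptions of Theorem \ref{thm:power} or \ref{thm:exp} on the graph, the prior and
$f_0=\Psi^{-1}(p_0)$, for every large enough $R$,
\[
\Pi(\|\Psi(f)-p_0\|_n\ge R\tilde\eps_n\given Y)\to0\quad\text{in $P_0$-probability}.
\]
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:reg} and \ref{thm:class}]
In regression let $\Psi$ be the identity and $\Lambda=1$. Let $\vartheta$ be the parameter, that is
$(f,\sigma)$ or $f$, let $q_\vartheta$ be the corresponding density of $Y$, and let $q_0$ be the true
density. In both models $\Psi$ is $\Lambda$-Lipschitz, and there is a constant $v$ such that for all
$\vartheta$, all unit vectors $u$ and all $x>0$,
\begin{equation}\label{eq:tail}
P_\vartheta\big(u^T(Y-\Psi(f))\ge x\big)\le e^{-x^2/(2v)} .
\end{equation}
This is the Gaussian tail bound in regression, and Hoeffding's inequality with $v=1/4$ in
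classification. As before, $m=n\eps_n^2$.

We first bound $W=\int(q_\vartheta/q_0)\,d\Pi(\vartheta)$ from below. Let $U$ be the set on which
$|f-f_0|^2<m$ and, if $\sigma$ is unknown, $|\sigma-\sigma_0|\le1/n$. By \eqref{eq:mass},
$\Pi(U)\ge e^{-(K_1+1)m}$. There is a constant $K_4$ such that $E_0(q_0/q_\vartheta)\le e^{K_4m}$
on $U$. In regression this follows from
\[
E_0\frac{q_0}{q_\vartheta}=\bigg(\frac{\sigma^2}{\sigma_0\sqrt{2\sigma^2-\sigma_0^2}}\bigg)^n
\exp\Big(\frac{|f-f_0|^2}{2\sigma^2-\sigma_0^2}\Big),
\]
where the first factor is $(1+O(1/n))^n$. In classification put $w=\log(\Psi/(1-\Psi))$, which is
$\Lambda$-Lipschitz, and $h(x)=\log(1+e^x)$, which satisfies $h''\le1/4$. With $x_i=w(f_0(i))$ and
$d_i=w(f(i))-x_i$,
\[
\log E_0\frac{q_0}{q_\vartheta}=\sum_i\big(h(x_i+d_i)+h(x_i-d_i)-2h(x_i)\big)
\le\frac{\Lambda^2}4|f-f_0|^2 .
\]
Restricting the integral $W$ to $U$ and applying Jensen's inequality, we find that
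$E_0W^{-1}\le e^{K_4m}/\Pi(U)$. Hence $P_0(W<e^{-K_5m})\le e^{-m}$ for $K_5=K_1+K_4+2$.

Now take $B_n$ and $K_3$ corresponding to $K_2=K_5+1$. Put $\mu_0=\Psi(f_0)$ and
$\rho=R\sqrt{\ell_nm}$, where $R\ge8\Lambda$. By \eqref{eq:entropy}, the set $\Psi(B_n)$ is covered
by at most $e^{K_3\ell_nm}$ Euclidean balls of radius $\rho/8$, with centres $z_j$, say. Choose unit
vectors $u_j$ with $u_j^T(z_j-\mu_0)=|z_j-\mu_0|$, and let $\phi$ be the indicator of the event
$\max_ju_j^T(Y-\mu_0)>\rho/2$. By \eqref{eq:tail},
\[
E_0\phi\le e^{K_3\ell_nm-\rho^2/(8v)}\to0\qquad\text{if }R^2>8vK_3 .
\]
Let $F=\{\vartheta:|\Psi(f)-\mu_0|\ge\rho\}$. If $\vartheta\in F$ and $f\in B_n$, then for a centre
$z_j$ within $\rho/8$ of $\Psi(f)$ we have
$u_j^T(\Psi(f)-\mu_0)\ge|z_j-\mu_0|-\rho/8\ge3\rho/4$. So \eqref{eq:tail} gives
$E_\vartheta(1-\phi)\le e^{-\rho^2/(32v)}\le e^{-K_2m}$, provided $R^2\ge32vK_2$. By Bayes' formula,
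Fubini's theorem and \eqref{eq:remaining},
\[
E_0\Pi(F\given Y)\le E_0\phi+e^{-m}+e^{K_5m}\int_FE_\vartheta(1-\phi)\,d\Pi(\vartheta)
\le E_0\phi+3e^{-m}\to0 .
\]
Since $\rho=\sqrt n\,R\tilde\eps_n$, this is the assertion of both theorems.
\end{proof}

\section{Concluding remarks}
\label{sec:conc}

We have derived the three concentration bounds from the identities \eqref{eq:gauss} and
\eqref{eq:mgf}, with the graph and the target function entering only through Lemmas \ref{lem:bias}
and \ref{lem:det}. Two extensions can be read off from this.

First, the proofs of the four theorems use only that $L$ is symmetric, positive semi-definite and
satisfies \eqref{eq:growth}. They need neither an upper bound on the eigenvalues nor a lower bound
on $\lambda_1$. The theorems therefore hold as stated for weighted graphs, a generalisation
proposed by \citet{KvZ}, and for normalised Laplacians, whenever these satisfy \eqref{eq:growth}.

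Secondly, the logarithm in Theorem \ref{thm:exp} can be reduced. Let $\theta=r/(2\beta+r)$. In the
proof of Lemma \ref{lem:bias}, split at $\nu_i=\theta c^{2/r}\log n$ instead of $\nu_i=c^{2/r}$. This
gives
\[
Q_{1,c}(f_0)\le C^2n^\theta+C^2n\,(\theta c^{2/r}\log n)^{-\beta}.
\]
For $\eps_n=M(n/\log n)^{-\beta/(2\beta+r)}$, $m=n\eps_n^2$ and $c=Am/\ell_n$, the first term is
$o(m)$ and the second is a constant times $A^{-2\beta/r}m$. So $A$ can again be chosen as in Section
\ref{sec:mass}, and the rest of the proof is unchanged. Theorem \ref{thm:exp} thus also holds for this
smaller $\eps_n$, again with $\tilde\eps_n=\eps_n\log^{1/2+r/4}n$.

The method has a clear limitation. It relies on the norm being Euclidean, and it does not replace
the general theory of Gaussian priors when, for instance, the uniform norm is required.

\end{document}
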